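\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bW}{\mathbf W}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\regret}{\mathbf{Regret}}

\begin{document}
\title{Competitive Channel Capacity with Message-Dependent Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider rateless communication over an unknown memoryless channel, and compare the expected decoding time with that of a code designed for the true channel. For finite families and vanishing error, Langberg and Sabag stated that the optimal competitive ratio is attained by one schedule of input distributions. We show that their expression can be exceeded by letting the schedule depend on the message, and we find the correct one. Our main result gives the optimal competitive ratio and regret at every error probability, for every finite or infinite family with capacities bounded away from zero. A pointwise version holds without this condition, whereas the uniform version can fail. For a family of $\ell$ channels and vanishing error, our formula is single-letter and exceeds the earlier expression by a factor of at most $2\ell/(\ell+1)$, which is attained for every $\ell$. The earlier expression is the right one when the decoding time is constrained for each message. Our method also characterizes the competitive ratio of arbitrarily varying channels with decoder state information.
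\end{abstract}

\section{Introduction}
Coding for a channel that is known only to lie in a given family is a classical problem \cite{BBT,LN}. When the blocklength is fixed, the least favorable channels dictate the rate. A rateless code instead fixes the number of message bits and lets the receiver decide when to stop, so that a better channel can lead to earlier decoding.

Langberg and Sabag \cite{LS} proposed to evaluate such codes by competitive analysis. The expected decoding time on each channel is compared with that of a clairvoyant code, and the worst ratio over the family is optimized. Their main theorem concerns a finite family $\{W_s\}_{s\in\cS}$ and vanishing error. It expresses the optimal ratio, the \emph{competitive capacity}, through a schedule of $|\cS|$ input distributions that all codewords follow. More general models were left for future work. In a sequel on arbitrarily varying channels (AVCs), a characterization of the optimal ratio was left open \cite{LSavc}.

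\subsection{Our results and related work}
Our starting point is that the expected decoding time is an average over the message. A code may therefore serve one channel first for some messages, and another channel first for the others. This refutes the converse part of \cite[Theorem~1]{LS}: in Section~\ref{sec:simple} an explicit code has ratio $2/3$ on a family for which that theorem gives $1/2$.\footnote{Numbered statements of \cite{LS} refer to the arXiv version.}

Theorem~\ref{th:main} determines the competitive capacity and the optimal regret. It allows infinite families and every error probability $\epsilon\in[0,1)$, and it optimizes over a probability distribution on schedules. It follows from a characterization of all achievable decoding times, Theorem~\ref{th:region}, which needs no regularity assumption on the family. Theorem~\ref{th:gap} gives the exact worst-case gap between the competitive capacity and the expression of \cite{LS}, and identifies the problem that this expression solves. Theorem~\ref{th:avc} treats AVCs with decoder state information. For the example of \cite{LSavc} it raises the lower bound from $11/24$ to $17/36$.

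\subsubsection{Related work}
Schedules of input distributions originate in the static broadcasting problem of Shulman and Feder \cite{SF,Shulman}, in which each receiver has its own deadline; see also \cite{LE}. Our first example is a variant of their bilingual speaker. Rateless codes for AVCs with decoder state information appear in \cite{DKF,LSavc}.

We borrow several techniques. Stopping early to exploit a nonzero error probability is from \cite{PPV}. The quantization of a channel family is from \cite{BBT}, and our derandomization follows the codebook lemma of \cite{CN}. The converse uses the strong-converse argument of Wolfowitz \cite{Wolf}. The dual formula in Corollary~\ref{cor:finite} is an instance of Yao's principle \cite{Yao}. The proof of Theorem~\ref{th:gap} ends with a completion-time inequality from scheduling theory \cite{Quey,HSSW}, where the constant $2\ell/(\ell+1)$ also appears. Proposition~\ref{prop:bsc} adapts an observation of Farrell on sequential tests \cite{Farrell}.

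\section{Model: Competitive analysis of rateless codes}
The alphabets $\cX,\cY$ are finite, and logarithms are to base $2$. We write $I(p,W)$ for mutual information, $C(W)$ for capacity, and $u$ for the uniform input distribution. Since $I(\cdot,W)$ is concave and nonnegative,
\begin{equation}\label{eq:conc}
I(p,W)\ge a_1I(p_1,W)+a_2I(p_2,W)\quad\text{if } p\ge a_1p_1+a_2p_2 \text{ entrywise},\ a_1,a_2\ge0 .
\end{equation}
In particular, $I(u,W)\ge C(W)/|\cX|$. A \emph{family} $\cW$ is any nonempty set of memoryless channels from $\cX$ to $\cY$, each of positive capacity.

\subsection{Code}
We use the model of \cite{LS}. The message $M$ is uniform on $[1:2^k]$, and message $m$ has a codeword $x(m)\in\cX^\infty$. The decoder consists of a stopping time $\tau$ of the outputs and an estimate $\hat M$ based on $Y^\tau$. All mappings are deterministic and independent of the channel, and there is no feedback. For a channel $W$, let $P_e(W)=\Pr(\hat M\ne M)$ and $\tau_W=\E[\tau]$, both averaged over the message and the noise. Not stopping counts as an error.

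Let $\tau^*_W(k,\epsilon)$ be the infimum of $\tau_W$ over codes with $P_e(W)\le\epsilon$. By \cite[Theorem~4]{PPV}, such codes satisfy $(1-\epsilon)k\le C(W)\tau_W+h(\epsilon)$, where $h$ is the binary entropy. Hence
\begin{equation}\label{eq:bench}
\tau^*_W(k,\epsilon)\ge\frac{(1-\epsilon)k-1}{C(W)} .
\end{equation}

\begin{definition}
With the outer optimizations taken over codes that have $P_e(W)\le\epsilon$ for all $W\in\cW$, let
\[
\CR(k,\epsilon)=\sup\inf_{W\in\cW}\frac{\tau_W^*(k,\epsilon)}{\tau_W},\qquad
\regret(k,\epsilon)=\inf\sup_{W\in\cW}\left(\frac{k}{\tau_W^*(k,\epsilon)}-\frac{k}{\tau_W}\right).
\]
For $0<\epsilon<1$, their limits as $k\to\infty$ are $\CR_\epsilon$ and $\regret_\epsilon$. The limits of these as $\epsilon\downarrow0$ are $\CR=\CR_0$ and $\regret_0$.
\end{definition}

In \cite{LS}, the error $\epsilon_k$ tends to zero together with $k$, and the clairvoyant time is evaluated as $(1+o(1))k/C(W)$. Our proofs give the same value of $\CR$ in that regime.

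\subsection{Schedules}
A \emph{schedule} is a measurable map $\bp$ from $[0,\infty)$ to the input distributions, considered up to null sets. Time is measured in units of $k$ channel uses. The set $\Omega$ of schedules carries the topology of locally uniform convergence of $t\mapsto\int_0^t\bp$. It is compact and metrizable by the Arzel\`a--Ascoli theorem. Throughout, $\mu$ denotes a Borel probability measure on $\Omega$.

A \emph{channel path} $\bW=(W_t)_{t\ge0}$ is a right-continuous, channel-valued step function with finitely many steps. A channel $W$ is identified with the constant path; other paths are needed only for AVCs. The accumulated information and the completion time of a schedule are
\[
J_\bW(\bp,t)=\int_0^tI(\bp(r),W_r)\,dr,\qquad T_\bW(\bp)=\inf\{t:J_\bW(\bp,t)\ge1\}.
\]
Finally, the \emph{trimmed mean} of a random variable $Z\ge0$ is
\[
\E^\epsilon[Z]=\int_0^\infty\big(\Pr(Z>t)-\epsilon\big)_+\,dt .
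\]
It equals the integral of the quantile function of $Z$ over $[0,1-\epsilon]$. Thus $\E^0[Z]=\E[Z]$ and $\E^\epsilon[Z]\le(1-\epsilon)\E[Z]$.

\section{Main results}
We first recall the expression of \cite{LS}. Let $\cW=\{W_s\}_{s\in\cS}$ be finite, and let $C_s=C(W_s)$. Given an ordering $s_1,\dots,s_{|\cS|}$ and input distributions $p_1,\dots,p_{|\cS|}$, set
\begin{equation}\label{eq:rec}
\Delta_i=\frac{\big(1-\sum_{j<i}\Delta_jI(p_j,W_{s_i})\big)_+}{I(p_i,W_{s_i})},\qquad D_{s_i}=\Delta_1+\dots+\Delta_i,
\end{equation}
with $0/0=0$. Let $\cT$ be the set of all finite vectors $(D_s)_{s\in\cS}$ obtained in this way. Theorem~1 of \cite{LS} asserts that $\CR$ equals
\begin{equation}\label{eq:LS}
\Gamma=\max_{D\in\cT}\min_{s\in\cS}\frac1{C_sD_s}.
\end{equation}

\subsection{A simple code that exceeds $\Gamma$}\label{sec:simple}
Let $\cX=[1:\ell]\times\{0,1\}$ and $\cY=\{0,1\}$. An input $(j,z)$ is the bit $z$ spoken in language $j$. For $s\in[1:\ell]$, channel $W_s$ outputs $z$ if $j=s$, and a fair random bit otherwise. Then $C_s=1$. Moreover, $I(p,W_s)$ is at most the probability of language $s$, with equality if $z$ is uniform and independent of $j$. So $\sum_sI(p,W_s)\le1$, and the last channel in \eqref{eq:rec} has $D_s\ge\ell$. The uniform input attains this, and $\Gamma=1/\ell$.

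Take $\ell=2$ and consider the following code.
\begin{enumerate}
\item Send $(1,0)$ for $\lceil\sqrt k\rceil$ uses. The decoder declares $W_1$ if all outputs are $0$, and $W_2$ otherwise.
\item Send the first message bit $z$ once in each language.
\item Send the whole message in language $1+z$, and then in the other language.
\end{enumerate}
The decoder learns from $z$ which copy is in its own language, and stops at the end of that copy. On both channels the error is at most $2^{-\sqrt k}$ and the expected time is $3k/2+O(\sqrt k)$. By \eqref{eq:bench}, $\CR\ge2/3>1/2=\Gamma$, under either convention for vanishing error.

The step of \cite{LS} that fails is its Lemma~2, which claims that $H(M|Y^t)=o(k)$ for $t$ slightly above the expected decoding time. For the code above, this entropy is $k/4+o(k)$. The proof of that lemma treats the event $\{\tau=t\}$ as independent of an error at time $t$.

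\subsection{The competitive capacity and the optimal regret}
The code above mixes two schedules. Our main result says that such mixing, together with giving up on the slowest $\epsilon$-fraction of the messages for the channel at hand, is optimal.

\begin{theorem}[Competitive capacity]\label{th:main}
Let $\cW$ be a finite or infinite family with $\inf_{W\in\cW}C(W)>0$, and let $0\le\epsilon<1$. The limits defining $\CR_\epsilon$ and $\regret_\epsilon$ exist, and
\begin{align}
\CR_\epsilon&=\max_\mu\inf_{W\in\cW}\frac{1-\epsilon}{C(W)\,\E^\epsilon_\mu[T_W]},\label{eq:main}\\
\regret_\epsilon&=\min_\mu\sup_{W\in\cW}\left(\frac{C(W)}{1-\epsilon}-\frac1{\E^\epsilon_\mu[T_W]}\right).\label{eq:regret}
\end{align}
\end{theorem}

For finite families the expression is single-letter. At $\epsilon=0$, the correction to \eqref{eq:LS} is to replace $\cT$ by its convex hull.

\begin{corollary}[Finite families]\label{cor:finite}
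For a finite family,
\[
\frac1{\CR}=\min_{D\in\operatorname{conv}\cT}\max_{s\in\cS}C_sD_s=\max_\lambda\inf_{D\in\cT}\sum_{s\in\cS}\lambda_sC_sD_s,
\]
where $\lambda$ ranges over distributions on $\cS$. A combination of at most $|\cS|$ vectors of $\cT$ attains the minimum. For $\epsilon>0$, a mixture of at most $2|\cS|+1$ schedules of the form \eqref{eq:rec} attains \eqref{eq:main}.
\end{corollary}

Corollary~\ref{cor:finite} is proved in Appendix~\ref{app:finite}. If the limit in $k$ is taken for each channel separately, no lower bound on the capacities is needed.

\begin{theorem}[Achievable decoding times]\label{th:region}
Let $\cW$ be any family, let $0\le\epsilon<1$, and let $D:\cW\to(0,\infty]$. There is a sequence of codes with
\[
\limsup_{k\to\infty}P_e(W)\le\epsilon\quad\text{and}\quad\limsup_{k\to\infty}\tau_W/k\le D(W)\qquad\text{for every }W\in\cW
\]
if and only if some $\mu$ satisfies $\E^\epsilon_\mu[T_W]\le D(W)$ for every $W\in\cW$.
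\end{theorem}

Taking $D(W)=(1-\epsilon)/(\alpha C(W))$ shows that \eqref{eq:main} is the best pointwise ratio $\alpha$ for every family. In contrast, the hypothesis of Theorem~\ref{th:main} cannot be dropped, as we prove in Appendix~\ref{app:bsc}.

\begin{proposition}\label{prop:bsc}
Let $\cW$ be a family of binary symmetric channels with $\inf_{W\in\cW}C(W)=0$. Then the right side of \eqref{eq:main} is $1$, but $\CR(k,\epsilon)=0$ whenever $0<\epsilon<1-2^{-k}$.
\end{proposition}

\subsection{Connecting $\CR$ and $\Gamma$}
For a general family, define $\Gamma=\max_{\bp\in\Omega}\inf_{W\in\cW}1/(C(W)T_W(\bp))$. By Lemma~\ref{lem:phases}, this agrees with \eqref{eq:LS} on finite families.

\begin{theorem}\label{th:gap}
Suppose that $\inf_{W\in\cW}C(W)>0$.
\begin{enumerate}
\item[(a)] $\Gamma=\max_{\bp}\inf_WJ_W(\bp,1/C(W))$. For $\ell$ channels with $C_1\ge\dots\ge C_\ell$ and $1/C_0=0$, this is the concave program
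\begin{equation}\label{eq:concave}
\Gamma=\max_{p_1,\dots,p_\ell}\ \min_{s}\ \sum_{j\le s}\Big(\frac1{C_j}-\frac1{C_{j-1}}\Big)I(p_j,W_s).
\end{equation}
\item[(b)] $\Gamma$ is the supremum of those $\alpha$ for which there are codes with $\sup_WP_e(W)\to0$ and
\[
\limsup_{k\to\infty}\ \sup_{W\in\cW}\ \max_m\ C(W)\,\E_W[\tau\mid M=m]/k\le1/\alpha .
\]
\item[(c)] $\Gamma\le\CR_\epsilon\le2\Gamma/(1-\epsilon)$ for every $0\le\epsilon<1$. For a family of $\ell$ channels, $\CR\le\frac{2\ell}{\ell+1}\Gamma$. Neither upper bound can be improved.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:gap}. Part (b) shows that the expression of \cite{LS} is correct, also for infinite families, once the time guarantee is required of every message.

\subsection{Channels that vary over time}
Let $\{W_s\}_{s\in\cS}$ be a finite family. In the AVC model of \cite{LSavc}, the $i$th use is governed by $W_{s_i}$, where the sequence $\bs\in\cS^\infty$ is arbitrary and does not depend on the message. We assume that the decoder observes the states causally. As in \cite[Theorem~2]{LSavc}, the benchmark is the first-order clairvoyant time $\sigma_k(\bs)=\min\{t:\sum_{i\le t}C_{s_i}\ge k\}$. Let $\CR^{\rm av}$ be the supremum of those $\alpha$ for which there are codes with $\sup_\bs P_e(\bs)\to0$ and $\liminf_k\inf_\bs\sigma_k(\bs)/\tau_\bs\ge\alpha$.

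Let $\bq=(q_t)_{t\ge0}$ be a step function whose values are distributions on $\cS$. It defines a channel path with output $(s,y)$ and law $q_t(s)W_s(y|x)$, whose mutual information is $\sum_sq_t(s)I(p,W_s)$. We write $J_\bq$ and $T_\bq$ for this path. Let $T^*_\bq$ be the time $t$ at which $\int_0^t\sum_sq_r(s)C_s\,dr=1$.

\begin{theorem}[Competitive AVC capacity]\label{th:avc}
\[
\CR^{\rm av}=\max_\mu\inf_\bq\frac{T^*_\bq}{\E_\mu[T_\bq]}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:avc}.

\section{Examples}\label{sec:ex}
\noindent{\bf $\bullet$ A speaker of $\ell$ languages:}
For the family of Section~\ref{sec:simple}, every schedule has $\sum_sJ_{W_s}(\bp,t)\le t$. At most $\lfloor t\rfloor$ channels are therefore complete at time $t$, and convexity of $(\cdot)_+$ gives
\[
\frac1\ell\sum_s\E^\epsilon_\mu[T_{W_s}]\ge\int_0^\infty\Big(1-\epsilon-\frac{\lfloor t\rfloor}{\ell}\Big)_+dt .
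\]
Every channel attains this value if each language is spoken for one unit of time, in a uniformly random order. Hence
\[
\CR_\epsilon=\frac{1-\epsilon}{\sum_{i=0}^{\ell-1}(1-\epsilon-i/\ell)_+},\qquad\CR=\frac2{\ell+1},\qquad\Gamma=\frac1\ell .
\]
So $\CR/\Gamma=2\ell/(\ell+1)$, and $\CR_\epsilon/\Gamma\to2/(1-\epsilon)$ as $\ell\to\infty$. This proves the sharpness claims of Theorem~\ref{th:gap}. It also shows that the competitive capacity can depend on $\epsilon$.

\medskip\noindent{\bf $\bullet$ The symmetric Z-S family:}
Mixing already helps with binary inputs. Take the Z-channel with crossover probability $z\in(0,1)$ and its mirror image, a pair studied in \cite{LS}. Their mutual informations are $f(\beta)=h(\beta(1-z))-\beta h(z)$ and $f(1-\beta)$. Both have the same capacity $C$, so \eqref{eq:concave} gives $\Gamma=f_0/C$ with $f_0=f(1/2)$. By Jensen's inequality,
\[
-g:=f'(1/2)=(1-z)\log(1+z)+z\log z<0,
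\]
and thus $f_0<C$.

Use $\beta=1/2-\eta$ until the Z-channel is complete, and then the capacity-achieving input of the other channel. Mix this schedule equally with its mirror image. With $f_\pm=f(1/2\mp\eta)$, each channel has mean completion time
\[
\frac1{f_+}+\frac{1-f_-/f_+}{2C}=\frac1{f_0}-\frac{g\eta}{f_0}\Big(\frac1{f_0}-\frac1C\Big)+O(\eta^2).
\]
Hence $\CR>\Gamma$ for every $z\in(0,1)$.

\medskip\noindent{\bf $\bullet$ An arbitrarily varying bilingual speaker:}
The example of \cite{LSavc} has $C_1=1$, $C_2=1/2$, and input distributions indexed by $\beta\in[0,1]$ with mutual informations $1-\beta$ and $\beta/2$. The bounds given there are $11/24\le\CR^{\rm av}\le1/2$. We show that $\CR^{\rm av}\ge17/36$.

Use $\beta=16/51$ on $[0,1)$, $\beta=22/51$ on $[1,3/2)$, and $\beta=2/3$ afterwards. Let $\xi_1=\int_0^1q_t(1)\,dt$ and $\xi_2=\int_1^{3/2}q_t(1)\,dt$. For $t\ge3/2$,
\[
J_\bq(\bp,t)=t/3+(9\xi_1+6\xi_2-4)/17 .
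\]
The time $T^*=T^*_\bq\in[1,2]$ satisfies $\int_0^{T^*}q_t(1)\,dt=2-T^*$. If $T^*\le3/2$, then $\xi_1+\xi_2\ge2-T^*$ and $\xi_1\ge3-2T^*$. Otherwise $\xi_1+\xi_2\ge7/2-2T^*$. In both cases $9\xi_1+6\xi_2\ge21-12T^*$, so $J_\bq(\bp,36T^*/17)\ge1$. Theorem~\ref{th:avc} gives the claim.

\section{Proof of Theorem~\ref{th:main}: Achievability}\label{sec:ach}
We prove the following statement, which is uniform in the channel.

\begin{proposition}\label{prop:ach}
Fix $\mu$, $\epsilon\in(0,1)$ and $c,\gamma>0$. For all large $k$ there is a code such that every channel with $C(W)\ge c$ has $P_e(W)\le\epsilon$ and
\[
\tau_W/k\le(1+\gamma)\E^\epsilon_\mu[T_W]+\gamma .
\]
\end{proposition}

Here and in the converse we use one moment bound. Since $z\log^2z\le5/4$ on $[0,1]$, every pair $(X,Y)\sim p\times W$ satisfies
\begin{equation}\label{eq:var}
\E\Big[\log^2\frac{W(Y|X)}{(pW)(Y)}\Big]\le\nu:=5|\cY| .
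\end{equation}

\textbf{Rounding the schedules:}
Fix a small $\delta>0$ and a multiple $L$ of $\delta$ with $L\ge2|\cX|/(\delta c)$. Divide $[0,L)$ into \emph{cells} of length $\delta$, and call their endpoints \emph{grid points}. Fix an integer $d\ge2|\cX|/\delta$.

Given $\bp$, define $\tilde\bp$ on each cell as follows. Let $\bar p$ be the mean of $\bp$ on the cell. Round the entries of $(1-\delta)\bar p+(\delta/2)u$ up to multiples of $1/d$. Their sum is at most $1$, and we put the missing mass on a fixed letter. After time $L$, let $\tilde\bp=u$. There are finitely many possible $\tilde\bp$.

Let $\bW$ be a channel path that is constant on cells and has $I(u,W_t)\ge c/|\cX|$ for all $t$. By concavity and \eqref{eq:conc}, every grid point $t$ satisfies
\[
J_\bW(\tilde\bp,t)\ge(1-\delta)J_\bW(\bp,t)+\frac{\delta ct}{2|\cX|}.
\]
So $J_\bW(\tilde\bp,\cdot)$ reaches $1-\delta$ by time $\min\{L,T_\bW(\bp)+\delta\}$.

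Choose a power of two $N\ge L/\delta$ and rounded schedules $\tilde\bp_1,\dots,\tilde\bp_N$, with repetitions allowed, whose empirical law is within $\delta/L$ in total variation of the law of $\tilde\bp$ under $\mu$. Split the messages into $N$ equal classes, and let $j(m)$ be the class of $m$. Let $t_j(\bW)$ be the first time at which $J_\bW(\tilde\bp_j,\cdot)$ reaches $1-\delta$. Then, for every $\epsilon\in[0,1)$,
\begin{equation}\label{eq:round}
t_j(\bW)\le L,\qquad\E^\epsilon[t_{j(M)}(\bW)]\le\E^\epsilon_\mu[T_\bW]+2\delta .
\end{equation}

Each cell is represented by a block of $b=\lceil\delta(1+2\delta)k/(1-\delta)\rceil$ channel uses. Put $K=b/\delta$ and $n=LK$, so that
\begin{equation}\label{eq:K}
(1-\delta)K\ge(1+2\delta)k,\qquad K/k\to(1+2\delta)/(1-\delta).
\end{equation}
For $i\le n$, let $\pi_{j,i}$ be the value of $\tilde\bp_j$ on the cell of use $i$.

\textbf{The codebook:}
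For a sequence of channels $V=(V_1,\dots,V_n)$, let $n_j(V)$ be the first $t$ with $\sum_{i\le t}I(\pi_{j,i},V_i)\ge(1+\delta)k$. A \emph{list} is a set of sequences $V$, each of which has $n_j(V)\le n$ for all $j$.

\begin{lemma}\label{lem:code}
Fix a constant $a$. For each $k$, suppose we are given at most $2^{ak}$ lists, each of size at most $k^a$. For large $k$ there are codewords $x(m)\in\cX^n$, and a decoder for each list $\cL$, with the following properties.
\begin{enumerate}
\item The decoder stops by time $n$. At time $t$ it uses only $Y^t$ and the first $t$ entries of the sequences in $\cL$.
\item Over any $V\in\cL$, it outputs $M$ by time $n_{j(M)}(V)$ with probability $1-o(1)$, uniformly in $\cL$ and $V$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\Lambda=2^{(1+\delta/2)k}$, and define
\[
Q_{j,V}(y^t)=\prod_{i\le t}(\pi_{j,i}V_i)(y_i),\qquad R(y^t)=\sum_{j\le N}\sum_{V\in\cL}Q_{j,V}(y^t).
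\]
A word $x$ \emph{triggers} at time $t$ if $V'(y^t|x^t)\ge\Lambda R(y^t)$ for some $V'\in\cL$. The decoder stops when a codeword first triggers, and outputs its message. If none triggers, it stops at time $n$.

Whenever $x$ triggers through $V'$, we have $Q_{j,V}(y^t)\le R(y^t)\le V'(y^t|x^t)/\Lambda$. Summing over $y^t$, $V'$ and $t$ shows that, for every fixed $x$, $j$ and $V\in\cL$,
\begin{equation}\label{eq:false}
Q_{j,V}(x\text{ triggers by time }n)\le n|\cL|/\Lambda .
\end{equation}

Draw the codewords independently, with $x(m)\sim\prod_i\pi_{j(m),i}$. Fix $\cL$ and $V\in\cL$. Given the codebook and $M=m$, let $e_m^-$ be the probability that some $x(m')$ with $m'<m$ triggers by time $n$. Define $e_m^+$ in the same way with $m'>m$. Let $e_m^0$ be the probability that $x(m)$ does not trigger at time $n_{j(m)}(V)$. The decoder succeeds in time unless one of these three events occurs.

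The variable $e_m^-$ is a function of $x(1),\dots,x(m)$. After averaging over $x(m)$, the output has law $Q_{j(m),V}$. By \eqref{eq:false},
\[
\E[e_m^-\mid x(1),\dots,x(m-1)]\le2^kn|\cL|/\Lambda=o(1).
\]
The same bound holds for $e_m^+$ with the messages in reverse order.

The variable $e_m^0$ depends only on $x(m)$. Put $j=j(m)$ and $t=n_j(V)$. If $x(m)$ does not trigger at time $t$, then
\[
\log\frac{V(Y^t|x^t(m))}{Q_{j,V}(Y^t)}<(1+3\delta/4)k\qquad\text{or}\qquad R(Y^t)>2^{\delta k/4}Q_{j,V}(Y^t).
\]
Chebyshev's inequality with \eqref{eq:var}, and Markov's inequality, give
\[
\E[e_m^0]\le\frac{16\nu n}{(\delta k)^2}+N|\cL|2^{-\delta k/4}=o(1).
\]

By Azuma's inequality, each of the three averages over $m$ exceeds its bound by more than $1/k$ with probability at most $\exp(-2^k/(2k^2))$. There are only $2^{O(k)}$ pairs $(\cL,V)$, so one codebook works for all of them.
\end{IEEEproof}

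\begin{IEEEproof}[Proof of Proposition~\ref{prop:ach}]
All error terms below are uniform over $\{W:C(W)\ge c\}$.

\textbf{Quantizing the family:}
For each such $W$, choose a channel $V_W\ge\frac n{n+1}W$ whose entries are multiples of $1/(|\cY|(n+1))$. This is possible by rounding up, as above. There are polynomially many channels $V_W$. Any event determined by $M$ and $n$ channel uses has probability under $W$ at most $e$ times its probability under $V_W$.

By \eqref{eq:K} and the uniform continuity of $I$, for large $k$ we have $n_j(V_W)\le\lceil Kt_j(W)\rceil\le n$. Apply Lemma~\ref{lem:code} to the single list of constant sequences $V_W$. Over $W$, its decoder outputs $M$ by time $\lceil Kt_{j(M)}(W)\rceil$ with probability $1-o(1)$.

\textbf{Encoding:}
The codeword $x(M)$ is preceded by a prefix of length $O(\sqrt k)$. First, each input letter is sent $\lceil\sqrt k\rceil$ times. This gives an empirical estimate $\hat W$ that is independent of $M$. Next, $j(M)$ is sent in $\lceil\sqrt k\rceil$ uses with error $o(1)$. For this we use the compound channel theorem \cite{BBT}, by which all rates below $\max_p\inf_WI(p,W)$ are achievable with uniformly vanishing error. Here that quantity is at least $c/|\cX|$.

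\textbf{Decoding:}
Let $r\le N$ be the least integer strictly greater than $(1-\epsilon)N$. The decoder \emph{retains} the $r$ classes with the smallest $t_j(\hat W)$. If the decoded class is not retained, it stops at once. Otherwise it runs the decoder of Lemma~\ref{lem:code}.

\textbf{Analysis:}
The retained set is independent of $M$. So $P_e(W)\le1-r/N+o(1)$, which is below $\epsilon$ for large $k$.

The function $J_W(\tilde\bp_j,t)$ is jointly continuous, and its slope in $t$ is at least $\delta C(W)/(2|\cX|)$. Hence $t_j$ is uniformly continuous on the compact set $\{W:C(W)\ge c/2\}$. With probability $1-o(1)$, therefore,
\begin{equation}\label{eq:est}
|t_j(\hat W)-t_j(W)|\le\delta\quad\text{for all }j .
\end{equation}
In that case, $\frac1N\sum t_j(W)$ over the retained classes exceeds the same sum over the best $r$ classes by at most $2\delta$. The latter is at most $\E^\epsilon[t_{j(M)}(W)]+L/N$. The exceptional events have probability $o(1)$ and cost $O(k)$ uses. By \eqref{eq:round},
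\[
\tau_W\le K\big(\E^\epsilon_\mu[T_W]+5\delta\big)+o(k).
\]
Taking $\delta$ small completes the proof.
\end{IEEEproof}

We have $T_W\ge1/C(W)\ge1/\log|\cX|$. So Proposition~\ref{prop:ach} and \eqref{eq:bench} show, for $\epsilon>0$, that $\liminf_k\CR(k,\epsilon)$ is at least the right side of \eqref{eq:main}. Likewise, $\limsup_k\regret(k,\epsilon)$ is at most the right side of \eqref{eq:regret}.

For the ``if'' part of Theorem~\ref{th:region}, apply the proposition with $c=\gamma=1/i$ and error $\max\{\epsilon,1/i\}$, and let $i\to\infty$ slowly with $k$. Finally, applying it to a constant capacity-achieving schedule and using \eqref{eq:bench} gives
\begin{equation}\label{eq:star}
\tau_W^*(k,\epsilon)/k\to(1-\epsilon)/C(W)\qquad(0<\epsilon<1).
\end{equation}

\section{Proof of Theorem~\ref{th:main}: Converse}
The converse assigns a schedule to each codeword, rather than to the code as a whole. We first record the continuity properties that it needs.

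Let $\Pi$ be a finite partition of $[0,t)$ into intervals $B$, on each of which $\bW$ has a constant value $W_B$. Let $\bar p_B$ be the mean of $\bp$ on $B$, and put
\[
J^\Pi(\bp)=\sum_{B\in\Pi}|B|\,I(\bar p_B,W_B).
\]
This function is continuous on $\Omega$. Along nested partitions with vanishing mesh, $J^\Pi(\bp)$ decreases to $J_\bW(\bp,t)$, by concavity and Lebesgue's differentiation theorem. Hence $J_\bW(\cdot,t)$ is upper semicontinuous, and $\{T_\bW\le t\}=\{J_\bW(\cdot,t)\ge1\}$ is closed. The portmanteau theorem and Fatou's lemma now give
\begin{equation}\label{eq:lsc}
\liminf_i\E^{\epsilon_i}_{\mu_i}[T_\bW]\ge\E^\epsilon_\mu[T_\bW]\qquad\text{if }\mu_i\to\mu\text{ weakly and }\epsilon_i\to\epsilon .
\end{equation}
Since $\Omega$ and its set of probability measures are compact, the extrema over $\bp$ and $\mu$ in our theorems are attained.

For a code with $k$ message bits, let $\bp_m(t)$ be the point mass at letter $\lfloor kt\rfloor+1$ of $x(m)$. Let $\mu_k$ be the law of $\bp_M$. Transmission over a path $\bW$ means that use $i$ is governed by $W_{(i-1)/k}$.

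\begin{lemma}\label{lem:strong}
Fix $\bW$, $t$, $\Pi$ and $\delta>0$, and let $A=\{\bp:J^\Pi(\bp)<1-\delta\}$. Then, uniformly over codes,
\[
\Pr(\bp_M\in A,\ \hat M=M,\ \tau\le kt)\to0\qquad\text{as }k\to\infty .
\]
\end{lemma}

\begin{IEEEproof}
Let $n=\lceil kt\rceil$. The interval $B$ corresponds to $n_B=k|B|+O(1)$ uses. Group the messages with $\bp_m\in A$ by the types $(P_B)_{B\in\Pi}$ of their codewords on these blocks. There are at most $(n+1)^{|\cX||\Pi|}$ groups.

For one group, let $Q=\prod_B(P_BW_B)^{n_B}$. When a message $m$ of the group is sent, the variable $\log\big(\Pr(Y^n|x(m))/Q(Y^n)\big)$ has mean
\[
\sum_Bn_BI(P_B,W_B)\le(1-\delta)k+o(k),
\]
because $P_B$ is within $O(1/k)$ of the mean of $\bp_m$ on $B$. Its variance is at most $\nu n$ by \eqref{eq:var}.

Let $G_m\subseteq\cY^n$ be the set of outputs on which the decoder has stopped by time $kt$ with estimate $m$. Split $G_m$ according to whether the variable above exceeds $(1-\delta/2)k$. Chebyshev's inequality gives
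\[
\Pr(G_m\mid M=m)\le O(1/k)+2^{(1-\delta/2)k}Q(G_m).
\]
The sets $G_m$ are disjoint, so $\sum_mQ(G_m)\le1$ within each group. Averaging over the messages bounds the probability in the lemma by $O(1/k)+(n+1)^{|\cX||\Pi|}2^{-\delta k/2}$.
\end{IEEEproof}

\begin{lemma}\label{lem:conv}
Suppose that $\mu_k\to\mu$ weakly along a sequence of codes. Every path $\bW$ with $\limsup_kP_e(\bW)\le\epsilon$ satisfies $\liminf_k\tau_\bW/k\ge\E^\epsilon_\mu[T_\bW]$.
\end{lemma}

\begin{IEEEproof}
The complement of $A$ is closed. By Lemma~\ref{lem:strong} and the portmanteau theorem,
\[
\limsup_k\Pr(\hat M=M,\ \tau\le kt)\le\mu(J^\Pi\ge1-\delta).
\]
As $\delta\downarrow0$ and $\Pi$ is refined, the right side decreases to $\mu(T_\bW\le t)$. Therefore
\[
\liminf_k\Pr(\tau>kt)\ge\big(1-\epsilon-\mu(T_\bW\le t)\big)_+=\big(\mu(T_\bW>t)-\epsilon\big)_+ .
\]
Integrate over $t$ and apply Fatou's lemma.
\end{IEEEproof}

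Every sequence of codes has a subsequence along which $\mu_k$ converges, and the limit $\mu$ does not depend on the channel. Lemma~\ref{lem:conv} thus proves the ``only if'' part of Theorem~\ref{th:region}.

For Theorem~\ref{th:main} with $\epsilon>0$, take nearly optimal codes along a subsequence that realizes $\limsup_k\CR(k,\epsilon)$, and assume that $\mu_k\to\mu$. By Lemma~\ref{lem:conv} and \eqref{eq:star}, every $W\in\cW$ satisfies
\[
\limsup_k\CR(k,\epsilon)\le\frac{1-\epsilon}{C(W)\,\E^\epsilon_\mu[T_W]} .
\]
This proves \eqref{eq:main}, and the same argument proves \eqref{eq:regret}.

It remains to let $\epsilon\downarrow0$. Denote the right sides of \eqref{eq:main} and \eqref{eq:regret} by $F_\epsilon$ and $G_\epsilon$. From $\E^\epsilon[Z]\le(1-\epsilon)\E[Z]$ we get $F_\epsilon\ge F_0$ and $G_\epsilon\le G_0/(1-\epsilon)$. Applying \eqref{eq:lsc} to a convergent subsequence of optimizers gives $\limsup F_\epsilon\le F_0$ and $\liminf G_\epsilon\ge G_0$. This completes the proof of Theorem~\ref{th:main}.

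Since Lemma~\ref{lem:strong} is uniform over codes, the converse also holds with shared randomness. One conditions on that randomness in Lemma~\ref{lem:strong}, and includes it in the law $\mu_k$.

\section{Conclusions}
When decoding time is averaged over the message, the competitive capacity is governed by a distribution over schedules. This gives its exact value for general families and every error probability, and the exact limit on what mixing schedules can gain.

Some questions remain. For infinite families and AVCs our expressions are variational, and we do not reduce them to a finite-dimensional optimization. We have not found the exact value for the AVC example of Section~\ref{sec:ex}. Nor have we classified the families with $\inf_WC(W)=0$ for which \eqref{eq:main} holds uniformly in the channel.

\appendix

\subsection{Proof of Corollary~\ref{cor:finite}}\label{app:finite}
Write $T(\bp)=(T_{W_s}(\bp))_{s\in\cS}$, and compare vectors entrywise.

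\begin{lemma}\label{lem:phases}
For every $D\in\cT$ there is a schedule with $T(\bp)\le D$. For every schedule there is a $D\in\cT$ with $D\le T(\bp)$.
\end{lemma}

\begin{IEEEproof}
For the first claim, use $p_i$ for time $\Delta_i$, in the order of \eqref{eq:rec}.

For the second, we may assume that $T(\bp)$ is finite, by switching to $u$ after the last finite completion time. The set $\{\bp':T(\bp')\le T(\bp)\}$ is compact. Choose $\bp'$ in it to minimize the lower semicontinuous function $\sum_sT_{W_s}$. Order the channels by their completion times under $\bp'$, and replace $\bp'$ by its mean on each interval between consecutive completion times.

By concavity, no completion time increases. By minimality, none decreases. So the $i$th channel accumulates exactly one unit of information by the end of the $i$th interval, and not earlier. The interval lengths therefore satisfy \eqref{eq:rec}.
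\end{IEEEproof}

The uniform input shows that $\CR\ge1/|\cX|$, so an optimal $\mu$ has finite $\E_\mu[T]$. The mean of an integrable random vector lies in the convex hull of its range. Theorem~\ref{th:main} and Lemma~\ref{lem:phases} thus give the first equality of the corollary. The second is the minimax theorem for a bilinear function with $\lambda$ in a compact simplex.

Given finitely many vectors $D^\omega\in\cT$ whose convex hull contains an optimum, minimize $z$ over probability weights $w$ subject to $\sum_\omega w_\omega C_sD_s^\omega\le z$ for all $s$. A basic optimal solution has at most $|\cS|+1$ positive variables, one of which is $z$. So $|\cS|$ vectors suffice.

For $\epsilon>0$, the value $\E^\epsilon_\mu[T_{W_s}]$ is the minimum of $\E_\mu[\phi_sT_{W_s}]$ over measurable $\phi_s:\Omega\to[0,1]$ with mean $1-\epsilon$, where $0\cdot\infty=0$. Take an optimal $\mu$ and minimizing functions $\phi_s$. Apply Carath\'eodory's theorem to the mean of $(\phi_s,\phi_sT_{W_s})_{s\in\cS}\in\mathbb R^{2|\cS|}$, and then apply Lemma~\ref{lem:phases}.

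\subsection{Proof of Theorem~\ref{th:gap}}\label{app:gap}
\emph{Part (a).} For $r>0$, let $\bp^r(t)=\bp(rt)$. Then $J_W(\bp^r,1/C(W))=J_W(\bp,r/C(W))/r$, and so
\begin{equation}\label{eq:scale}
C(W)T_W(\bp)\le r\iff J_W(\bp^r,1/C(W))\ge1/r .
\end{equation}
Since $\bp\mapsto\bp^r$ is a bijection of $\Omega$, the first formula follows. Averaging the schedule on the intervals $[1/C_{j-1},1/C_j)$ gives \eqref{eq:concave}.

\emph{Part (b).} For achievability, use the code of Section~\ref{sec:ach} with $\mu$ concentrated on an optimal schedule $\bp$, and with all $\tilde\bp_j=\tilde\bp$. Retain every class, and force the decoder to stop at most $\lceil K(t_1(\hat W)+\delta)\rceil$ uses after the prefix. By \eqref{eq:est} the error is still $o(1)$. Since $\hat W$ is independent of $M$, every message has expected time at most $K(T_W(\bp)+3\delta)+o(k)$. Now let $\delta\to0$.

For the converse, take codes that achieve $\alpha$, and assume that $\mu_k\to\mu$. Fix $W$ and $t>1/(\alpha C(W))$, and let $A$ be an open set as in Lemma~\ref{lem:strong}. Suppose that $\mu(A)>0$. Then $\liminf_k\mu_k(A)>0$. The lemma and the vanishing error give $\Pr(\tau\le kt\mid\bp_M\in A)\to0$. Some message then has expected time at least $(1-o(1))kt$, a contradiction.

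So the support of $\mu$ avoids every such $A$. Any $\bp$ in the support therefore has $T_W(\bp)\le1/(\alpha C(W))$ for all $W$, which gives $\alpha\le\Gamma$.

\emph{Part (c).} The lower bound follows by taking a point mass in \eqref{eq:main}. For the upper bounds, suppose first that there are $\ell$ channels. The minimax theorem, applied to \eqref{eq:concave}, gives a distribution $\lambda$ such that
\[
\sum_s\lambda_sJ_{W_s}(\bp,1/C_s)\le\Gamma\qquad\text{for every }\bp .
\]
Put $Z_s=C_sT_{W_s}(\bp)$. Applying this inequality to $\bp^r$ and using \eqref{eq:scale}, we obtain
\begin{equation}\label{eq:key}
\sum_{s:Z_s\le r}\lambda_s\le r\Gamma\qquad\text{for every }\bp\text{ and every }r>0 .
\end{equation}
For a fixed $\bp$, relabel so that $Z_1\le\dots\le Z_\ell$. Then $Z_i\ge(\lambda_1+\dots+\lambda_i)/\Gamma$, and so
\[
\sum_s\lambda_sZ_s\ge\frac{1+\sum_s\lambda_s^2}{2\Gamma}\ge\frac{\ell+1}{2\ell\,\Gamma}.
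\]
Averaging over $\mu$ gives $\CR\le\frac{2\ell}{\ell+1}\Gamma$. For general $\epsilon$, convexity and \eqref{eq:key} give
\[
\sum_s\lambda_s\E^\epsilon_\mu[Z_s]\ge\int_0^\infty(1-\epsilon-r\Gamma)_+\,dr=\frac{(1-\epsilon)^2}{2\Gamma},
\]
and hence $\CR_\epsilon\le2\Gamma/(1-\epsilon)$.

For an infinite family and $\eta>0$, the closed sets $\{\bp:J_W(\bp,1/C(W))\ge\Gamma+\eta\}$, $W\in\cW$, have empty intersection. By compactness, some finite subfamily has single-schedule value at most $\Gamma+\eta$. Passing to a subfamily cannot decrease $\CR_\epsilon$, so the bound extends. Sharpness was shown in Section~\ref{sec:ex}.

\subsection{Proof of Theorem~\ref{th:avc}}\label{app:avc}
\emph{Converse.} Take codes that achieve $\alpha$, and assume that $\mu_k\to\mu$. Given $\bq$, draw independent states $S_i\sim q_{(i-1)/k}$. The decoder then observes the channel path defined by $\bq$, and its error tends to zero. By Lemma~\ref{lem:conv},
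\[
\liminf_k\E[\tau]/k\ge\E_\mu[T_\bq].
\]
On the other hand, $\E[\tau]\le(1/\alpha+o(1))\E[\sigma_k(S^\infty)]$. The variables $\sigma_k(S^\infty)/k$ are bounded, and they converge in probability to $T^*_\bq$ by the law of large numbers. Hence $\E_\mu[T_\bq]\le T^*_\bq/\alpha$ for every $\bq$.

\emph{Achievability.} Suppose that $\E_\mu[T_\bq]\le T^*_\bq/\alpha$ for every $\bq$. Round $\mu$ as in Section~\ref{sec:ach}, with $c=\min_sC_s$. Given $\bs$, let $\bq$ be constant on each cell and equal there to the empirical distribution of the states in the corresponding block. Let $\bq$ be constant after time $L$. At every grid point $t$,
\[
\sum_{i\le Kt}I(\pi_{j,i},W_{s_i})=KJ_\bq(\tilde\bp_j,t),\qquad\sum_{i\le Kt}C_{s_i}=K\int_0^t\sum_sq_r(s)C_s\,dr .
\]
By the first identity and \eqref{eq:K}, the sequence $V=(W_{s_1},\dots,W_{s_n})$ satisfies $n_j(V)\le\min\{n,K(t_j(\bq)+\delta)\}$. Apply Lemma~\ref{lem:code} to the $|\cS|^n=2^{O(k)}$ one-element lists $\{V\}$. Its decoder uses the states causally and has error $o(1)$ for all $\bs$. By \eqref{eq:round},
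\[
\tau_\bs\le K(T^*_\bq/\alpha+3\delta)+o(k).
\]
Since $cL\ge1$, the second identity gives
\[
KT^*_\bq\le\sigma_k(\bs)+(K-k)/c+1+\delta K .
\]
Also $\sigma_k(\bs)\ge k/\log|\cX|$ and $K-k=O(\delta k)$. Thus $\tau_\bs\le(1/\alpha+O(\delta))\sigma_k(\bs)$ for large $k$, uniformly in $\bs$. Let $\delta\to0$ slowly with $k$.

\subsection{Proof of Proposition~\ref{prop:bsc}}\label{app:bsc}
The uniform input achieves the capacity of every channel in the family, so the right side of \eqref{eq:main} is $1$.

Fix $k$, $\epsilon$, and a code with error at most $\epsilon$ on the family. Let $P_\theta$ be the law of $(M,Y^\infty)$ under crossover probability $1/2-\theta$. After relabeling the outputs if necessary, the family contains channels with arbitrarily small $\theta>0$. Repetition coding shows that their clairvoyant times are $O(\theta^{-2})$. If the code had a positive competitive ratio, there would be a constant $a_1$ with $\E_\theta[\tau]\le a_1/\theta^2$ for all these $\theta$.

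Put $\rho=(1-\epsilon-2^{-k})/3$, $a_0=\rho^2/2$ and $a_2=a_1/\rho$. On $(M,Y^n)$, the divergence of $P_\theta$ from $P_0$ is at most $4n\theta^2$ nats. Under $P_0$, the output is independent of $M$. Pinsker's and Markov's inequalities therefore give
\[
P_\theta(\tau\le a_0/\theta^2)\le\epsilon+2^{-k}+\rho,\qquad P_\theta(\tau>a_2/\theta^2)\le\rho .
\]
So the event $H_\theta=\{a_0/\theta^2<\tau\le a_2/\theta^2\}$ has $P_\theta(H_\theta)\ge\rho$. It is determined by the first $\lfloor a_2/\theta^2\rfloor$ outputs, and data processing gives
\[
\rho\ln\frac1{P_0(H_\theta)}\le4a_2+\ln2 .
\]
Hence $P_0(H_\theta)$ is bounded below by a positive constant independent of $\theta$. Along a sequence of $\theta$ that decreases quickly enough, infinitely many of the events $H_\theta$ are pairwise disjoint. This is a contradiction.

\end{document}
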